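\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mp}{\mathcal M^+}
\newcommand{\Mm}{\mathcal M^-}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Epsilon-regularity for general free boundary systems]{Epsilon-regularity for free boundary systems with different operators and general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider functions $u_1,\dots,u_m$ which solve elliptic equations in an open set $\Omega$, vanish on $\partial\Omega$, and satisfy
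$$G(\partial_\nu u_1,\dots,\partial_\nu u_m,\nu,x)=0\quad\text{on}\quad\partial\Omega$$
in a viscosity sense. Under a radial monotonicity condition on $G$, we prove that if the solution is bounded and the set $\Omega$ is flat, then $\partial\Omega$ is $C^{1,\gamma}$. The equations may be fully nonlinear and different from each other, the functions may change sign, and the right-hand sides are only in $L^q$, $q>d$. For the system with boundary condition $\partial_\nu u\,\partial_\nu v=Q$, this removes the sign conditions and the flatness of $u$ and $v$ from the theorem of Maiale, Tortone and Velichkov, and gives the optimal exponent $\gamma$. The proof uses neither a partial Harnack inequality nor a boundary Harnack principle in $\Omega$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be an open subset of the unit ball $B_1\subset\R^d$, $d\ge2$, and let $u,v\in C(B_1)$ vanish outside $\Omega$. Our model problem is
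\begin{equation}\label{e:model}
-\Delta u=f\quad\text{and}\quad-\Delta v=g\quad\text{in }\Omega,\qquad
\partial_\nu u\,\partial_\nu v=Q\quad\text{on }\partial\Omega\cap B_1,
\end{equation}
where $\nu$ is the inner normal. The last condition is imposed only at the points which have a one-sided tangent ball (see Definition \ref{d:sol}).

Maiale, Tortone and Velichkov \cite[Theorem 3.1]{MTV} proved that $\partial\Omega$ has a H\"older continuous normal in $B_{1/2}$ under the following assumptions: $u$ and $v$ are positive in $\Omega$, each of them lies between two close translates of a half-plane solution, $f$ and $g$ are non-negative and small in $L^\infty$, and $Q$ is H\"older continuous and close to $1$. We show that it is enough to have bounds on the functions and the flatness of the set.

\begin{definition}[Flat sets]
The set $\Omega\subset B_1$ is \emph{$\eps$-flat} in the direction of the unit vector $\nu$ if
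$$B_1\cap\{x\cdot\nu>\eps\}\subset\Omega\subset\{x\cdot\nu>-\eps\}.$$
\end{definition}

\begin{theorem}\label{t:model}
Let $q\in(d,\infty)$, $\alpha\in(0,1)$ and $M\ge1$. There is $\eps_0=\eps_0(d,q,\alpha,M)>0$ with the following property. Let $(\Omega,u,v)$ solve \eqref{e:model}, with $Q\ge1/M$ and
$$\|u\|_{L^\infty}+\|v\|_{L^\infty}+\|f\|_{L^q}+\|g\|_{L^q}+\|Q\|_{C^{0,\alpha}}\le M.$$
If $\Omega$ is $\eps_0$-flat, then $\partial\Omega\cap B_{1/2}$ is a $C^{1,\gamma}$ graph, where $\gamma=\min\{\alpha,1-d/q\}$.
\end{theorem}

The exponent is optimal, and the statement is false for $q=d$ (Section \ref{sub:sharp}). Theorem \ref{t:model} is a special case of our main result, Theorem \ref{t:main}, which concerns systems of the form
\begin{equation}\label{e:system}
\begin{cases}
F_j(D^2U_j,x)=f_j&\text{in }\Omega,\quad j=1,\dots,N,\\
U=0&\text{in }B_1\setminus\Omega,\\
G(\partial_\nu U,\nu,x)=0&\text{on }\partial\Omega\cap B_1.
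\end{cases}
\end{equation}
Here the unknown $U=(U_1,\dots,U_N)$ is divided into \emph{blocks}. A block is either a scalar solution of a fully nonlinear equation, or a vector of solutions of equations with the same linear operator. The structural assumption is that $G$ does not decrease when one block is dilated, and that on $\{G=0\}$ it increases at a positive rate when all blocks are dilated. We assume no convexity of $G$, and no monotonicity in the single components of a block.

\subsection{Scalar and vectorial Bernoulli problems}
For the one-phase problem, the regularity of flat free boundaries is due to Alt and Caffarelli \cite{AC} and, for viscosity solutions, to Caffarelli (see \cite{CS}). De Silva \cite{DS} gave a proof by linearization, which allows right-hand sides and extends to fully nonlinear operators \cite{DFS}.

For systems, two methods are available. The first reduces the system to a scalar problem by a boundary Harnack principle, as in \cite{ACS,CSY,MaTV}; see also \cite{MTV2}. It needs geometric information on $\Omega$ at all scales, which is deduced from minimality. The second is a partial Harnack inequality for scalar functions adapted to the boundary condition. For $\sum_i|\nabla u_i|^2=1$, De Silva and Tortone \cite{DT} use $u_1$ and $|U|$; sign-changing solutions of this problem had been treated earlier, in spectral optimization, by Kriventsov and Lin \cite{KL}. For \eqref{e:model}, the functions used in \cite{MTV} are $\sqrt{uv}$ and $\frac12(u+v)$. That result was applied to integral shape functionals in \cite{BMMTV}, where higher regularity is also proved. Bucur, Lamboley, Nahon and Prunier \cite{BLNP} extended it to a quadratic condition involving several positive and mutually comparable functions.

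In these vectorial results the boundary condition has a special form and all components have the same principal operator. General conditions $\Phi(x,\nabla u_1,\dots,\nabla u_k)=0$ are formulated in the survey \cite{TV}, and the Lipschitz continuity of minimizers of general quadratic Bernoulli energies was proved recently in \cite{DHN}. We do not know of an earlier $\eps$-regularity theorem for viscosity solutions in which the components solve different equations in the same set, or in which $G$ is subject only to a radial monotonicity condition.

\subsection{Plan of the paper and ideas of the proof}
Sections \ref{s:sol} and \ref{s:main} contain the definitions and the main statement. As in \cite{DS,MTV}, we improve the flatness by linearizing along a sequence of solutions. The passage to the limit has three ingredients.

First, we measure the flatness of all the scalar functions $e\cdot U_j$ at once, by two parameters. The parameter $\eps$ controls the position of $\partial\Omega$, and $\mu\ll\eps$ controls how far each block is from taking values in a line. A separate scale for the transversal components also appears in \cite{KL,DT}.

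Second, we compare each $e\cdot U_j$ with a barrier at the points where $\partial\Omega$ is touched by a smooth surface (Section \ref{s:barriers}). As $e$ varies, these bounds become an inequality between support functions. They determine $\partial_\nu U_j$ up to a negligible error and a dilation, and the dilation has the sign needed to use the monotonicity of $G$.

Third, we do not prove an oscillation decay before taking the limit. We take the upper and lower limits of the rescaled free boundaries, in the spirit of \cite{AC} and of the half-relaxed limits of Barles and Perthame \cite{BP}. They solve a weak form of the junction problem
\begin{equation}\label{e:lin}
\begin{cases}
F_j(D^2w_j)=0&\text{in }\{x_d>0\},\\
w_j=h\ \text{ for all }j,\qquad c_0+b\cdot\nabla h+\sum_jc_j\partial_dw_j=0&\text{on }\{x_d=0\},
\end{cases}
\end{equation}
and this problem forces the two limits to agree (Section \ref{s:iof}). With one or two branches, \eqref{e:lin} is an oblique derivative or a transmission problem, whose continuous solutions are studied in \cite{MS,DFS2,SCS,E}. Our estimates for \eqref{e:lin} follow the method of tangential differences used in that theory. The iteration is in Section \ref{s:end}.

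\subsection{On the sharpness of the assumptions}\label{sub:sharp}
In the following examples $\eta>0$ is arbitrarily small, and $\Omega$ is $C\eta$-flat.

\smallskip\noindent\emph{The right-hand side.} Let $\psi=x_d-\eta|x|^{1+\beta}$, with $1-d/q<\beta<1$. Set $\Omega=\{\psi>0\}$ and $u=v=\psi_+/|\nabla\psi|$. Then $Q=1$ and $|D^2u|\le C|x|^{\beta-1}\in L^q$ in $\Omega$, while $\partial\Omega$ is no better than $C^{1,\beta}$. If instead $\psi=x_d-\eta x_1\sin\log\log(10/|x|)$, then $|D^2u|\le C(|x|\log(10/|x|))^{-1}\in L^d$. In this case different half-spaces arise as blow-ups of $\Omega$ at $0$. So there is no tangent ball at $0$, the triple $(\Omega,u,v)$ is a solution, and $\partial\Omega$ is not $C^1$.

\smallskip\noindent\emph{The function $Q$.} Let $d=2$, let $\vartheta\in(-\pi,\pi]$ be the angle from $e_2$, and put $\zeta_\alpha=|x|^{1+\alpha}\cos((1+\alpha)\vartheta)$. The functions $u=v=(x_2-\eta\zeta_\alpha)_+$ are harmonic where positive, and $Q=|\nabla u|^2$ is $C^{0,\alpha}$ on $\ol\Omega$. The free boundary is the graph of a function comparable to $-|x_1|^{1+\alpha}$.

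\smallskip\noindent\emph{The strict radial monotonicity.} Replace $\zeta_\alpha$ by $\sum_{k\ge2}k^{-2}\zeta_{1/k}$. The graph is then $o(|x_1|)$, but is not $O(|x_1|^{1+\gamma})$ for any $\gamma>0$. Still, $G(\partial_\nu u)=0$ for every $G$ which vanishes on $[\frac12,2]$.

\smallskip\noindent\emph{The bound on $u$ and $v$.} Let $u=v=x_d$ in $\{x_d>0\}$, and let
$$u=\tfrac\eta\pi\,e^{\pi x_1/\eta}\,|\sin(\pi x_d/\eta)|,\qquad v=\tfrac\eta\pi\,e^{-\pi x_1/\eta}\,|\sin(\pi x_d/\eta)|\qquad\text{in }\{-2\eta<x_d<-\eta\}.$$
On the union of these two sets we get a positive solution with $f=g=0$ and $Q=1$. Its free boundary has three sheets.

\section{On the notion of solution}\label{s:sol}

We write $x=(x',x_d)$ and $t_\pm=\max\{\pm t,0\}$, and we set
$$B_r^+=B_r\cap\{x_d>0\},\qquad B_r'=B_r\cap\{x_d=0\},\qquad\widehat B_r=B_r^+\cup B_r'.$$
We fix $m=m_1+\dots+m_N$ and write $p\in\R^m$ as $(p_1,\dots,p_N)$, with $p_j\in\R^{m_j}$. For $t\in[0,\infty)^N$ we put $tp=(t_1p_1,\dots,t_Np_N)$.

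\subsection{The equations}
Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$, let $\omega$ be a modulus of continuity, and let $q\in(d,\infty)$. We assume:
\begin{enumerate}
\item[(F)] $F_j(0,x)=0$, the operator $F_j(\cdot,x)$ is linear if $m_j\ge2$, and
\begin{gather*}
\Mm(X-Y)\le F_j(X,x)-F_j(Y,x)\le\Mp(X-Y),\\
|F_j(X,x)-F_j(X,y)|\le\omega(|x-y|)\,|X|.
\end{gather*}
\end{enumerate}
The equations in \eqref{e:system}, with $f\in L^q(B_1;\R^m)$, hold componentwise in the $L^q$-viscosity sense \cite{CCKS}. For linear operators this means that $U_j$ is a strong $W^{2,q}_{\rm loc}$ solution. In all cases $U\in C^1(\Omega)$, by \cite{Sw}.

We write $v\in\cS(f)$ if $\Mp(D^2v)\ge-|f|$ and $\Mm(D^2v)\le|f|$. For each unit vector $e\in\R^{m_j}$, the function $e\cdot U_j$ solves an equation with right-hand side $e\cdot f_j$. The operator is $F_j$, or $-F_j(-X,x)$ if $m_j=1$ and $e=-1$. In particular, $e\cdot U_j\in\cS(f)$ in $\Omega$.

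We use freely the maximum principle, the interior Harnack and H\"older estimates, and the stability of viscosity solutions \cite{CC,CCKS}. We also need the following known facts.
\begin{enumerate}
\item[(E1)] The difference of two viscosity solutions of $F(D^2w)=0$, with $F$ as in (F) and independent of $x$, belongs to $\cS(0)$ \cite[Theorem 5.3]{CC}.
\item[(E2)] In a smooth bounded domain, the equation $\Mp(D^2z)=f$ has a strong solution with zero boundary values and $\|z\|_{W^{2,q}}\le C\|f\|_{L^q}$ \cite{W}.
\item[(E3)] Let $w\in C(\widehat B_{1/2})$ belong to $\cS(0)$ in $B_{1/2}^+$, with $|w|\le1$ and $\|w\|_{C^{1,\gamma_0}(B'_{1/2})}\le1$. Then $|w-l|\le C|x|^{1+\gamma_1}$ for an affine function $l$ with $|\nabla l|\le C$. Here $C$ and $\gamma_1\in(0,\gamma_0]$ depend only on $d,\lambda,\Lambda,\gamma_0$ \cite[Theorem 1.1]{SS}.
\end{enumerate}

\subsection{The boundary condition}
Let $G:\R^m\times\mathbb S^{d-1}\times\ol B_1\to\R$ be continuous, and let $\sigma,\alpha\in(0,1]$. We assume:
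\begin{enumerate}
\item[(G1)] For every $R$ there is $C_R$ such that, if $|p|,|\tilde p|\le R$, then
$$|G(p,\nu,x)-G(\tilde p,\nu,y)|\le C_R\big(|p-\tilde p|^\sigma+|x-y|^\alpha\big).$$
\item[(G2)] The derivatives $\nabla_\nu G$ and $G_j(p,\nu,x):=\partial_{t_j}G(tp,\nu,x)\big|_{t=(1,\dots,1)}$ exist and are continuous.
\item[(G3)] $G_j\ge0$ for every $j$, and $\sum_jG_j>0$ on $\{G=0\}$.
\end{enumerate}
Notice that $G_j=0$ wherever $p_j=0$.

\begin{definition}[Solutions]\label{d:sol}
Let $\Omega\subset B_1$ be open, and let $U\in C(B_1;\R^m)$ satisfy the first two lines of \eqref{e:system}. We call $(\Omega,U)$ a \emph{solution} if the following holds for all $x_0\in\partial\Omega\cap B_1$ and $\nu\in\mathbb S^{d-1}$.
\begin{enumerate}
\item[(i)] If $B_r(x_0+r\nu)\subset\Omega$ for some $r>0$, then $U(x_0+s\nu)/s$ has a limit point $\hat p\in\R^m$, as $s\downarrow0$, with $G(\hat p,\nu,x_0)\le0$.
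\item[(ii)] If $B_r(x_0-r\nu)\cap\Omega=\emptyset$ for some $r>0$, then $U(x_0+s\nu)/s$ has a limit point $\hat p\in\R^m$, as $s\downarrow0$, with $G(\hat p,\nu,x_0)\ge0$.
\end{enumerate}
\end{definition}

\begin{remark}
For \eqref{e:model} we take one block $U=(u,v)$ and $G((a,b),\nu,x)=(ab)_+-Q(x)$. The more general of the two definitions in \cite[Section 2]{MTV} requires that, at a point with a tangent ball, some blow-up of $U$ be $(a,b)(x\cdot\nu')_+$, with $|\nu'|=1$, $a,b>0$ and $ab=Q(x_0)$. Then $\hat p=(a,b)(\nu\cdot\nu')_+$ satisfies (i). In case (ii) necessarily $\nu'=\nu$, so (ii) holds as well. Thus Definition \ref{d:sol} includes the solutions of \cite{MTV}.
\end{remark}

The monotonicity of $G$ is used in the following form.

\begin{lemma}\label{l:order}
Let $p,\tilde p\in\R^m$, $|p|\le R$ and $\tau\in[0,1]$. Suppose that
$$e\cdot p_j\le(e\cdot\tilde p_j)_++\tau\quad\text{for every $j$ and every unit vector }e\in\R^{m_j}.$$
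Then $G(p,\nu,x)\le G(\tilde p,\nu,x)+C\tau^\sigma$, where $C$ depends only on $G$ and $R$.
\end{lemma}
\begin{proof}
The right-hand side of the hypothesis is the support function of the convex set $[0,\tilde p_j]+\ol B_\tau$. Hence $|p_j-t_j\tilde p_j|\le\tau$ for some $t_j\in[0,1]$. By (G1), $G(p,\nu,x)\le G(t\tilde p,\nu,x)+C\tau^\sigma$. By (G3), $G(t\tilde p,\nu,x)$ is non-decreasing in each $t_j$.
\end{proof}

\section{Statement of the main theorem}\label{s:main}

\begin{theorem}\label{t:main}
Assume {\rm(F)} and {\rm(G1)--(G3)}, and let $M>0$. There is $\bar\gamma\in(0,1]$, depending only on $d,\lambda,\Lambda,q,G,M$, and equal to $1$ if all the $F_j$ are linear, such that the following holds. For every $\gamma$ with
\begin{equation}\label{e:gamma}
0<\gamma\le\min\{\alpha,\sigma(1-d/q)\}\qquad\text{and}\qquad\gamma<\sigma\bar\gamma,
\end{equation}
there are $\eps_0,C>0$, depending also on $\gamma$ and $\omega$, with this property. Let $(\Omega,U)$ be a solution of \eqref{e:system} with $\|U\|_{L^\infty(B_1)}+\|f\|_{L^q(B_1)}\le M$, and let $\Omega$ be $\eps_0$-flat in the direction $e_d$. Then
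$$\Omega\cap B_{1/2}=\{x_d>\Psi(x')\}\cap B_{1/2},\qquad\text{with}\qquad\|\Psi\|_{C^{1,\gamma}(B'_{1/2})}\le C.$$
Moreover, at every $x_0\in\partial\Omega\cap B_{1/2}$, with inner normal $\nu(x_0)$, there is $p(x_0)\in\R^m$ such that $G(p(x_0),\nu(x_0),x_0)=0$ and
\begin{equation}\label{e:expansion}
\big|U(x)-p(x_0)\,(x-x_0)\cdot\nu(x_0)\big|\le C|x-x_0|^{1+\gamma}\quad\text{for all }x\in\Omega.
\end{equation}
\end{theorem}

For linear operators, the second condition in \eqref{e:gamma} follows from the first.

\begin{remark}[One operator]\label{r:one}
Let $N=1$. Let $H:\R^m\to\R$ be any locally $\sigma$-H\"older function which is positively homogeneous of degree $k>0$, and let $Q\in C^{0,\alpha}(\ol B_1)$ be positive. The condition $H(\partial_\nu U)=Q$ corresponds to $G=H_+-Q$, for which $G_1=kH_+$. So Theorem \ref{t:main} applies, for instance, to quadratic forms of any signature, to products of any number of factors, and to arbitrary norms.

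The function $G$ affects the constants only through Lemmas \ref{l:order} and \ref{l:linearized}. There $Q$ may be replaced, with the same proofs, by a sequence $Q_n\ge1/M$ with $\|Q_n\|_{C^{0,\alpha}}\le M$. Hence the constants depend on $Q$ only through these bounds. In particular, Theorem \ref{t:model} follows.
\end{remark}

\begin{remark}[Different operators]
Taking $N=2$, we may replace the two Laplacians in \eqref{e:model} by two unrelated operators satisfying (F), with no convexity assumption. The theorem also covers the condition $\sum_j(\mathsf A_j\nu\cdot\nu)(\partial_\nu u_j)^2=1$, together with $\operatorname{tr}(\mathsf A_jD^2u_j)=0$, for any constant positive definite matrices $\mathsf A_j$. This is the Euler--Lagrange system of $\sum_j\int\mathsf A_j\nabla u_j\cdot\nabla u_j+|\{U\ne0\}|$. No lower bound on the single components is needed.
\end{remark}

\section{Barriers and compactness}\label{s:barriers}

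From now on we set
$$A=1+d\Lambda/\lambda\qquad\text{and}\qquad\Pi(y)=|y|^2-Ay_d^2,\qquad\text{so that}\qquad\Mp(D^2\Pi)<0.$$
In this section $C_\rho$ denotes constants depending only on $d,\lambda,\Lambda,q,\rho$. We first build a corrector which absorbs the right-hand side and the errors on the boundary of a ball.

\begin{lemma}\label{l:corrector}
Let $\rho\in(0,1]$, $\mu>0$ and $\|f\|_{L^q(B_\rho)}\le\mu$. There is $Z\in C(\ol B_\rho)$ with
\begin{equation}\label{e:Z}
4\mu\rho^{-2}|y|^2-C_\rho\mu\,(y_d)_-\le Z(y)\le C_\rho\mu\,(|y|^2+|y_d|)
\end{equation}
and with the following property. If $D\subset B_\rho$ is open, $v\in C(\ol D)\cap C^1(D)$, $\Mp(D^2v)\ge-|f|$ in $D$, and $v\le Z$ on $\partial D$, then $v\le Z$ in $D$.
\end{lemma}
\begin{proof}
Extend $f$ by zero. Fix smooth bounded domains $D^\pm$ with $B_2\cap\{\pm y_d>0\}\subset D^\pm\subset\{\pm y_d>0\}$. By (E2), there are solutions $z^\pm\ge0$ of $\Mp(D^2z^\pm)=-|f|$ in $D^\pm$, vanishing on $\partial D^\pm$, with $|\nabla z^\pm|\le C_0\mu$. Define
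$$Z=z^\pm-(2C_0+1)\mu\,(y_d)_-+4\mu\rho^{-2}(\Pi+Ay_d)\quad\text{on }\ol B_\rho\cap\{\pm y_d\ge0\}.$$
Since $\Pi+Ay_d\ge|y|^2-2A(y_d)_-$ in $\ol B_1$, we have \eqref{e:Z}.

Away from $\{y_d=0\}$ we have $\Mp(D^2Z)\le-|f|$, and so $\Mp(D^2(v-Z))\ge0$. Hence the maximum of $v-Z$ over $\ol D$ is attained on $\partial D$ or on $D\cap\{y_d=0\}$. The derivative $\partial_d(v-Z)$ has a strictly positive jump across the second set, so that set contains no maximum point.
\end{proof}

\begin{lemma}\label{l:growth}
Let $\Omega$ be $\eps$-flat in the direction $e_d$, with $\eps\le1$, and let $B\subset B_1$ be a ball. Let $v\in C(\ol\Omega\cap B)\cap C^1(\Omega\cap B)$ satisfy $\Mp(D^2v)\ge-|f|$ in $\Omega\cap B$ and $v\le0$ on $\partial\Omega\cap B$.
\begin{enumerate}
\item[(a)] If $x\in\Omega$ and $B_{3\rho}(x)\subset B$, then $v(x)\le C_\rho\big(\sup_{\Omega\cap B}v_++\|f\|_{L^q}\big)(x_d+\eps)$.
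\item[(b)] Suppose that $B=B_1$, that $v\le1$, and that $v\le0$ where $x_d\ge\eps$. Then, for every $r<1$ and $k\in\mathbb N$, we have $v\le C_{r,k}(\eps^k+\|f\|_{L^q})$ in $\Omega\cap B_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (a) is trivial if $x_d+\eps\ge\rho$. Otherwise, apply Lemma \ref{l:corrector} in the ball of radius $\rho$ centered at $(x',-\eps)$, with any $\mu>\sup v_++\|f\|_{L^q}$. Let $D$ be the intersection of this ball with $\Omega$. Since $y_d\ge0$ on $\ol D$, \eqref{e:Z} gives $v\le Z$ on $\partial D$. Evaluating $v\le Z$ at $x$ proves (a).

Under the assumptions of (b), claim (a) gives
$$\sup_{\Omega\cap B_{s-3\rho}}v_+\le2C_\rho\,\eps\,\Big(\sup_{\Omega\cap B_s}v_++\|f\|_{L^q}\Big)\quad\text{for }3\rho<s\le1.$$
We iterate this $k$ times, with $3\rho k=1-r$.
\end{proof}

\begin{lemma}[Slopes at a contact point]\label{l:contact}
For every $\rho\in(0,1)$ there is $c_\rho>0$ such that the following holds. Let $x_0\in\partial\Omega$ with $\ol B_\rho(x_0)\subset B_1$, and set $D=\Omega\cap B_\rho(x_0)$ and $\Sigma=\ol\Omega\cap\partial B_\rho(x_0)$. Let $v\in C(B_1)\cap C^1(\Omega)$ vanish outside $\Omega$ and belong to $\cS(f)$ in $\Omega$. Let $a\ge0$, $\mu>0$ and $\|f\|_{L^q}\le\mu$. Let $\varphi\in C^2(\ol B_\rho(x_0))$ satisfy
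$$\varphi(x_0)=0,\qquad\nabla\varphi(x_0)=t\nu,\qquad|D^2\varphi|\le c_\rho,\qquad\varphi\ge-c_\rho\ \text{ in }D,$$
where $|\nu|=1$ and $t\in[\frac12,2]$. Finally, let $\hat a$ be a limit point of $v(x_0+s\nu)/s$ as $s\downarrow0$.
\begin{enumerate}
\item[(a)] If $\Mp(D^2\varphi)\le0$, $\varphi\ge0$ in $D$, and $v\le a\varphi+\mu$ on $\Sigma$, then $\hat a\le at+C_\rho\mu$.
\item[(b)] If $\Mm(D^2\varphi)\ge0$, $\{\varphi>0\}\cap B_\rho(x_0)\subset\Omega$, and $v\ge a\varphi-\mu$ on $\Sigma$, then $at\le\hat a_++C_\rho\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use coordinates $y$ centered at $x_0$ in which $\nu=e_d$. Let $Z$ be given by Lemma \ref{l:corrector}, let $C$ be the constant in \eqref{e:Z}, and set $c_\rho=1/C$. Taylor's formula gives $(y_d)_-\le2\varphi_-+c_\rho|y|^2$, and therefore
$$Z\ge3\mu\rho^{-2}|y|^2-2C\mu\,\varphi_-.$$
In particular, $Z\ge\mu$ on $\ol D\cap\partial B_\rho(x_0)$.

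In case (a), we have $v-a\varphi\le0\le Z$ on $\partial\Omega\cap B_\rho(x_0)$. Lemma \ref{l:corrector}, applied to $v-a\varphi$, gives $v\le a\varphi+Z$ in $D$. Since $v=0$ outside $\Omega$, the claim follows from the upper bound in \eqref{e:Z}.

In case (b), the claim is trivial if $a<2C\mu$. If $a\ge2C\mu$, then on $\partial\Omega\cap B_\rho(x_0)$ we have $a\varphi-v=-a\varphi_-\le Z$. Lemma \ref{l:corrector}, applied to $a\varphi-v$, gives $v\ge a\varphi-Z$ in $D$. As $x_0+s\nu\in D$ for small $s>0$, we get $\hat a\ge at-C\mu$.
\end{proof}

We now introduce the quantity which will be improved.

\begin{definition}[Flat solutions]
Let $\eps,\mu>0$. The pair $(\Omega,U)$ is \emph{$(\eps,\mu)$-flat with respect to $(p,\nu)$} if $\Omega$ is $\eps$-flat in the direction $\nu$ and, for every $j$ and every unit vector $e\in\R^{m_j}$,
\begin{equation}\label{e:flat}
\big|e\cdot U_j(x)-(e\cdot p_j)\,x\cdot\nu\big|\le\eps\,|e\cdot p_j|+\mu\quad\text{for all }x\in\Omega.
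\end{equation}
\end{definition}

If $x_0\in\partial\Omega$ and $B_r(x_0)\subset B_1$, the \emph{rescaling at $(x_0,r)$} consists of the set $B_1\cap\frac1r(\Omega-x_0)$ and the function $\frac1rU(x_0+rx)$. It solves \eqref{e:system} with operators $rF_j(X/r,x_0+rx)$, boundary function $G(p,\nu,x_0+rx)$, and right-hand side $f_{x_0,r}=rf(x_0+r\,\cdot)$. We have
\begin{equation}\label{e:fr}
\|f_{x_0,r}\|_{L^q(B_1)}\le r^{1-d/q}\|f\|_{L^q(B_1)}.
\end{equation}

Fix $R>0$. A \emph{flat sequence} is a sequence $(\Omega_n,U^n)$ of rotated rescalings of solutions, at scales $r_n$ and with right-hand sides $f^n$, such that $(\Omega_n,U^n)$ is $(\eps_n,\mu_n)$-flat with respect to $(p^n,e_d)$, $|p^n|\le R$, and
\begin{equation}\label{e:seq}
\eps_n\to0,\qquad\mu_n^\sigma+r_n^\alpha=o(\eps_n),\qquad\|f^n\|_{L^q}=o(\mu_n).
\end{equation}
The original operators may depend on $n$, subject to (F). Notice that $0\in\partial\Omega_n$ and $\mu_n=o(\eps_n)$. Set $h_n(x)=-x_d/\eps_n$ and, for $x\in B_1'$,
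$$\ol h(x)=\lim_{\rho\to0}\limsup_{n\to\infty}\sup_{\partial\Omega_n\cap B_\rho(x)}h_n,\qquad
\ul h(x)=\lim_{\rho\to0}\liminf_{n\to\infty}\inf_{\partial\Omega_n\cap B_\rho(x)}h_n.$$
These functions are respectively upper and lower semicontinuous. By flatness, $\partial\Omega_n\cap B_\rho(x)$ is non-empty for large $n$, and $-1\le\ul h\le\ol h\le1$.

\begin{corollary}\label{c:compact}
Given a flat sequence, fix $j$ and unit vectors $e^n\in\R^{m_j}$ with $a_n:=e^n\cdot p^n_j\ge0$. Set
$$\ell_n=\eps_na_n+\mu_n,\qquad\kappa_n=\frac{\eps_na_n}{\ell_n},\qquad w^n=\frac{e^n\cdot U_j^n-a_nx_d}{\ell_n}\quad\text{on }\ol\Omega_n\cap B_1.$$
Along a subsequence, $\kappa_n\to\kappa\in[0,1]$ and $w^n\to w$ locally uniformly in $B_1^+$. Moreover:
\begin{enumerate}
\item[(a)] $|w|\le1$ and $F(D^2w)=0$ in $B_1^+$, where $F$ is independent of $x$, has $F(0)=0$ and the same ellipticity constants, and is linear if the $j$-th operators are linear.
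\item[(b)] The extensions $\ol w$ and $\ul w$ of $w$ to $\widehat B_1$ by $\kappa\ol h$ and $\kappa\ul h$ are respectively upper and lower semicontinuous. If $\ol\Omega_n\ni x_n\to x\in\widehat B_1$, along any further subsequence, then
$$\ul w(x)\le\liminf w^n(x_n)\le\limsup w^n(x_n)\le\ol w(x).$$
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{e:flat}, $|w^n|\le1$. Let $F^n$ be the operator in the equation for $e^n\cdot U^n_j$. Then $w^n$ solves an equation with operator $\ell_n^{-1}F^n(\ell_nX,x)$ and right-hand side $e^n\cdot f_j^n/\ell_n$. These operators have the same ellipticity constants, and their oscillation in $x$ is at most $\omega(2r_n)|X|$. The right-hand sides tend to $0$ in $L^q$. So the convergence and (a) follow from the interior H\"older estimate and stability.

For (b), notice that $w^n=\kappa_nh_n$ on $\partial\Omega_n\cap B_1$. Given $x_0\in B_1'$ and $\eta\in(0,1)$, there is $\rho>0$ such that $h_n\le\ol h(x_0)+\eta$ on $\partial\Omega_n\cap B_{4\rho}(x_0)$ for large $n$. Lemma \ref{l:growth}(a) gives
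$$w^n\le\kappa_n\big(\ol h(x_0)+\eta\big)+C_\rho(x_d+\eps_n)\quad\text{in }\ol\Omega_n\cap B_\rho(x_0).$$
This proves the claims on $\ol w$. Those on $\ul w$ follow by considering $-w^n$.
\end{proof}

\section{Improvement of flatness}\label{s:iof}

\begin{theorem}\label{t:iof}
Given $R>0$, let $\bar\gamma$ be as in Proposition \ref{p:limit} below, and let $\beta\in(0,\bar\gamma)$. There are $\theta,\delta\in(0,\frac14)$ and $C>0$ such that the following holds. Suppose that the rescaling of a solution at $(x_0,r)$ is $(\eps,\mu)$-flat with respect to $(p,\nu)$, where $|p|\le R$ and
\begin{equation}\label{e:small}
\eps\le\delta,\qquad\mu^\sigma\le\delta\eps,\qquad r^\alpha\le\delta\eps,\qquad\|f_{x_0,r}\|_{L^q}\le\delta\mu.
\end{equation}
Then the rescaling at $(x_0,\theta r)$ is $(\theta^\beta\eps,\theta^\beta\mu)$-flat with respect to some $(\tilde p,\tilde\nu)$ with $|\tilde p-p|+|\tilde\nu-\nu|\le C\eps$.
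\end{theorem}

We deduce the theorem from the following statement, which is proved at the end of the section.

\begin{proposition}\label{p:limit}
There are $\bar\gamma\in(0,1]$ and $C_1$, depending only on $d,\lambda,\Lambda,G,R$, with $\bar\gamma=1$ for linear operators, such that every flat sequence has a subsequence with the following properties. We have $\ol h=\ul h=:h$, and there is $\xi_0\in\R^{d-1}$ with $|\xi_0|\le C_1$ and
$$|h(x')-\xi_0\cdot x'|\le C_1|x'|^{1+\bar\gamma}\quad\text{in }B'_{1/4}.$$
Moreover, for every limit $(w,\kappa)$ given by Corollary \ref{c:compact} there is $s\in\R$ with
$$|w(x)-\kappa\,\xi_0\cdot x'-sx_d|\le C_1|x|^{1+\bar\gamma}\quad\text{in }B^+_{1/4}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:iof}]
Fix $\theta<\frac14$ with $5C_1\theta^{\bar\gamma}\le\theta^\beta$, and set $C=C_1+N(R+1)/\theta$. If no $\delta$ works, there is a flat sequence for which the conclusion fails for every $n$. Pass to the subsequence of Proposition \ref{p:limit}, and define
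$$\tilde\nu_n=\frac{e_d+\eps_n\xi_0}{|e_d+\eps_n\xi_0|}=e_d+\eps_n\xi_0+O(\eps_n^2),\qquad\tilde p^n=\frac{U^n(\theta e_d)}{\theta}.$$
By \eqref{e:flat}, $|\tilde p^n-p^n|+|\tilde\nu_n-e_d|\le C\eps_n$ for large $n$.

On $\partial\Omega_n\cap B_\theta$, for large $n$, we have
$$|x\cdot\tilde\nu_n|\le\eps_n|h_n(x)-\xi_0\cdot x'|+O(\eps_n^2)\le\big(C_1\theta^{1+\bar\gamma}+o(1)\big)\eps_n<\theta^{1+\beta}\eps_n.$$
So the convex sets $B_\theta\cap\{\pm x\cdot\tilde\nu_n\ge\theta^{1+\beta}\eps_n\}$ do not meet $\partial\Omega_n$. They contain the points $\pm\frac\theta2e_d$, so the first lies in $\Omega_n$ and the second in its complement. This is the required flatness of the set.

It is therefore the estimate for the functions which fails. Along a subsequence, it fails for a fixed $j$ and for some unit vectors $e^n$, and we may assume that $a_n=e^n\cdot p_j^n\ge0$. Apply Corollary \ref{c:compact} to these vectors. We have
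$$\tilde a_n:=e^n\cdot\tilde p_j^n=a_n+\ell_n\,w^n(\theta e_d)/\theta,$$
and so $\ell_n\le2(\eps_n|\tilde a_n|+\mu_n)$ for large $n$. Moreover,
$$\frac{e^n\cdot U^n_j(x)-\tilde a_n\,x\cdot\tilde\nu_n}{\ell_n}=w^n(x)-\kappa_n\,\xi_0\cdot x'-\frac{w^n(\theta e_d)}\theta\,x_d+O(\eps_n).$$
By Corollary \ref{c:compact}(b) and Proposition \ref{p:limit}, the modulus of the right-hand side is at most $2C_1\theta^{1+\bar\gamma}+o(1)$, uniformly in $\Omega_n\cap B_\theta$. Thus, for large $n$,
$$|e^n\cdot U^n_j(x)-\tilde a_n\,x\cdot\tilde\nu_n|\le\theta^{1+\beta}\big(\eps_n|\tilde a_n|+\mu_n\big)\quad\text{in }\Omega_n\cap B_\theta.$$
After rescaling, this is the estimate which was supposed to fail.
\end{proof}

\subsection{The linearized problem}
Let $J\subset\{1,\dots,N\}$, and let $W=(W_j)_{j\in J}$ be functions on $\widehat B_1$ with a common trace $H$ on $B_1'$. We call $(\xi,s)\in\R^{d-1}\times\R^J$ an \emph{upper jet} of $W$ at $x_0\in B_1'$ if there is $L\ge0$ such that
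$$W_j(x_0+y)\le H(x_0)+\xi\cdot y'+s_jy_d+L|y|^2$$
for all $j\in J$ and all small $y$ with $y_d\ge0$. We call $(\xi,s)$ a \emph{lower jet} of $W$ if $(-\xi,-s)$ is an upper jet of $-W$.

To an upper jet and a number $\eta>0$ we associate the polynomials
\begin{equation}\label{e:P}
P_j(x_0+y)=H(x_0)+\xi\cdot y'+(s_j+\eta)y_d+(L+1)\Pi(y).
\end{equation}
They have a common trace $\phi(x')$, and $\Mp(D^2P_j)<0$. If $\rho$ is small enough, then
\begin{equation}\label{e:strict}
P_j(x)\ge W_j(x)+|x-x_0|^2\quad\text{for }|x-x_0|\le4\rho,\ x_d\ge0.
\end{equation}

The next lemma is a flat version of Caffarelli's lemma on asymptotic developments (see \cite[Lemma 11.17]{CS}).

\begin{lemma}\label{l:slope}
Let $w$ be bounded and upper semicontinuous on $\widehat B_1$, with $w\in\cS(0)$ in $B_1^+$. Suppose that its trace is touched from above at $x_0\in B_1'$ by a paraboloid with gradient $\xi$ at $x_0$. Let $s^*$ be the infimum of the numbers $s$ for which $(\xi,s)$ is an upper jet of $w$ at $x_0$. Then $s^*\in[-\infty,\infty)$, and
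$$\lim_{t\downarrow0}\frac{w(x_0+te_d)-w(x_0)}t=s^*.$$
\end{lemma}
\begin{proof}
We may assume that $x_0=0$, $w(0)=0$ and $\xi=0$. By the maximum principle, $w\le L'(\Pi+Ax_d)$ in a small half-ball if $L'$ is large. Hence $s^*<\infty$. The upper limit of the quotient is clearly at most $s^*$. So we may suppose that $s^*$ is finite and, subtracting $s^*x_d$, that $s^*=0$.

Suppose that $w(t_ke_d)\le-\eta t_k$ for some $\eta>0$ and $t_k\downarrow0$. The functions $w_k=w(t_k\,\cdot)/t_k$ satisfy $w_k\le o(1)$ uniformly in $\widehat B_3$. Fix $l>0$ with $Al^2+l\le\frac12$. By the Harnack inequality, there is $\eta'>0$ such that $w_k\le-\eta'$ on $\{|x'|\le1,\ x_d=l\}$ for large $k$.

Compare $w_k$ with $P=\eta'(\Pi-x_d)$ in the cylinder $\{|x'|\le1,\ 0\le x_d\le l\}$. On the top, $P\ge-\eta'/2$. On the side, $P\ge\eta'/2$. On the bottom, $P=\eta'|x'|^2$, while $w_k\le Ct_k|x'|^2$. Hence $w_k\le P$ in the cylinder for large $k$. So $(0,-\eta')$ is an upper jet of $w$, which contradicts $s^*=0$.
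\end{proof}

\begin{definition}[Relaxed solutions]\label{d:relaxed}
Let $c_0\in\R$ and $\cL(\xi,s)=b\cdot\xi+\sum_{j\in J}c_js_j$, where $c_j\ge0$, $\sum_{j\in J}c_j=1$ and $|b|\le K$. A \emph{relaxed solution} of \eqref{e:lin} consists of functions $w_j:B_1^+\to[-1,1]$, $j\in J$, and $-1\le\ul h\le\ol h\le1$ on $B_1'$, such that:
\begin{enumerate}
\item[(i)] each $w_j$ solves an equation $F(D^2w_j)=0$ as in Corollary \ref{c:compact}(a), with $F$ depending on $j$;
\item[(ii)] the extensions $\ol w_j$ by $\ol h$ are upper semicontinuous, and the extensions $\ul w_j$ by $\ul h$ are lower semicontinuous;
\item[(iii)] $c_0+\cL\ge0$ on the upper jets of $\ol w$, and $c_0+\cL\le0$ on the lower jets of $\ul w$.
\end{enumerate}
\end{definition}

\begin{lemma}[The linearized problem]\label{l:linearized}
Every flat sequence has a subsequence whose functions $\ul h,\ol h$ belong to a relaxed solution, with $K$ depending only on $G$ and $R$. If the original operators are linear, so are the limit operators.
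\end{lemma}
\begin{proof}
\noindent\emph{Step 1. The limit objects.} The boundary function of $(\Omega_n,U^n)$ has the form
$$G^n(p,\nu,x)=G(p,O_n\nu,z_n+r_nO_nx),$$
where the $O_n$ are rotations. We may assume that $(p^n,O_n,z_n)\to(p^\infty,O,z)$ and that
$$G^n(p^n,e_d,0)/\eps_n\to c_0\in[-\infty,\infty].$$
Set $c_j=G_j(p^\infty,Oe_d,z)\ge0$, and let $b\in\R^{d-1}$ be the gradient of $\nu\mapsto G(p^\infty,O\nu,z)$ at $e_d$. Let $J=\{j:p_j^\infty\ne0\}$, so that $c_j=0$ for $j\notin J$. We define $\cL$ with these coefficients, and normalize it in Step 5.

Suppose that $t_j^n=1+O(\eps_n)$, $\nu_n=e_d+\eps_n\xi+o(\eps_n)$ and $x_n\in B_1$. Then (G1), (G2) and \eqref{e:seq} give
\begin{equation}\label{e:taylor}
G^n(t^np^n,\nu_n,x_n)=G^n(p^n,e_d,0)+\eps_n\,b\cdot\xi+\sum_{j\in J}c_j(t_j^n-1)+o(\eps_n).
\end{equation}

For each $j\in J$, apply Corollary \ref{c:compact} with $e^n=p_j^n/|p_j^n|$. We obtain functions $w_j^n\to w_j$, with $\kappa=1$. We define $\ol h$ and $\ul h$ along a subsequence on which all these limits exist. Then (i) and (ii) of Definition \ref{d:relaxed} hold. Until Step 5 we allow $J=\emptyset$; in that case a jet is just the gradient of a paraboloid touching $\ol h$ from above, or $\ul h$ from below.

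\medskip\noindent\emph{Step 2. Touching $\Omega_n$ from outside.} Let $(\xi,s)$ be an upper jet of $\ol w$ at $x_0$, and let $\eta>0$. Take $P_j$, $\phi$ and $\rho$ as in \eqref{e:P}--\eqref{e:strict}, with $\ol B_{4\rho}(x_0)\subset B_1$. For $j\notin J$, define $P_j$ by \eqref{e:P} with $s_j=0$. The constants below may depend on these choices, but not on $n$.

The function $\ol h-\phi$ has a strict maximum, equal to $0$, at $x_0$. So, along a subsequence, the maximum $o_n$ of $h_n-\phi$ on $\partial\Omega_n\cap\ol B_{4\rho}(x_0)$ tends to $0$ and is attained at points $x_n\to x_0$. The function
$$\psi_n(x)=x_d+\eps_n\big(\phi(x')+o_n\big)$$
vanishes at $x_n$ and is non-negative on $\partial\Omega_n\cap B_{4\rho}(x_0)$. A point of $B_{2\rho}(x_0)$ where $\psi_n<0$ can be joined to $\{x_d\le-\eps_n\}$ by a vertical segment in $B_{4\rho}(x_0)\cap\{\psi_n<0\}$, so it is not in $\Omega_n$. Thus $\psi_n\ge0$ in $\Omega_n\cap B_{2\rho}(x_0)$. In particular, Definition \ref{d:sol}(ii) applies at $x_n$, with
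$$\nu_n=\frac{\nabla\psi_n(x_n)}{|\nabla\psi_n(x_n)|}=e_d+\eps_n\xi+o(\eps_n).$$
It gives a limit point $\hat p^n$ with $G^n(\hat p^n,\nu_n,x_n)\ge0$.

Write $P_j=\phi(x')+x_d\,\pi_j(x_d)$, where $\pi_j$ is affine and $\pi_j(0)=s_j+\eta$. Set
$$\varphi_j^n=\big(1+\eps_n\pi_j(x_d)\big)\psi_n.$$
Then $\varphi_j^n$ has the sign of $\psi_n$, and $(\varphi_j^n-x_d)/\eps_n\to P_j$ in $C^2$. Hence, for large $n$, we have $\Mp(D^2\varphi_j^n)<0$, $|D^2\varphi_j^n|\le C\eps_n$, and
$$\nabla\varphi_j^n(x_n)=t_j^n\nu_n,\qquad t_j^n=1+\eps_n(s_j+\eta)+o(\eps_n).$$

\medskip\noindent\emph{Step 3. The inequality for upper jets.} Fix an integer $k>1/\sigma$. We claim that, after changing $t_j^n$ by $O(\eps_n)$ for $j\notin J$,
\begin{equation}\label{e:support}
e\cdot\hat p_j^n\le(e\cdot t_j^np_j^n)_++C(\mu_n+\eps_n^k)\quad\text{for all $j$ and all unit vectors }e\in\R^{m_j}.
\end{equation}
Set $a=e\cdot p_j^n$, $v=e\cdot U_j^n$ and $\Sigma_n=\ol\Omega_n\cap\partial B_\rho(x_n)$. All the estimates below are uniform in $e$.

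\smallskip\emph{Case 1: $a\ge0$ and $j\in J$.} By \eqref{e:strict} and Corollary \ref{c:compact}(b), we have $w_j^n\le P_j-\rho^2/2$ on $\Sigma_n$ for large $n$. With $\bar e=p_j^n/|p_j^n|$, this gives
$$\bar e\cdot U_j^n=|p_j^n|\big(x_d+(\eps_n+o(\eps_n))w_j^n\big)\le|p_j^n|\,\varphi_j^n\quad\text{on }\Sigma_n.$$
Write $e=(e\cdot\bar e)\bar e+e^\perp$. By \eqref{e:flat}, $|e^\perp\cdot U_j^n|\le\mu_n$. So $v\le a\varphi_j^n+\mu_n$ on $\Sigma_n$, and Lemma \ref{l:contact}(a) gives \eqref{e:support}.

\smallskip\emph{Case 2: $a\ge0$ and $j\notin J$.} By \eqref{e:flat}, $v\le a\varphi_j^n+(C\eps_na+\mu_n)$ on $\Sigma_n$. Lemma \ref{l:contact}(a), with $\mu=C\eps_na+\mu_n$, gives $e\cdot\hat p_j^n\le a(t_j^n+C'\eps_n)+C'\mu_n$. This is \eqref{e:support}, with $t_j^n+C'\eps_n$ in place of $t_j^n$.

\smallskip\emph{Case 3: $a<0$.} By \eqref{e:flat}, $v-\mu_n\le|a|(\eps_n-x_d)$ in $\Omega_n$. Lemma \ref{l:growth}(b), applied to $v-\mu_n$, shows that $v\le C(\mu_n+\eps_n^k)$ on $\Sigma_n$. Now apply Lemma \ref{l:contact}(a) with $0$ in place of $a$.

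\smallskip This proves \eqref{e:support}. In particular, $\hat p^n$ is bounded. Since $(\mu_n+\eps_n^k)^\sigma=o(\eps_n)$, Lemma \ref{l:order} gives
$$0\le G^n(\hat p^n,\nu_n,x_n)\le G^n(t^np^n,\nu_n,x_n)+o(\eps_n).$$
We use \eqref{e:taylor}, divide by $\eps_n$, and let $n\to\infty$ and then $\eta\to0$. The result is $c_0+\cL(\xi,s)\ge0$.

\medskip\noindent\emph{Step 4. The inequality for lower jets.} Let $(\xi,s)$ be a lower jet of $\ul w$ at $x_0$. We repeat Step 2 with
$$P_j(x_0+y)=\ul h(x_0)+\xi\cdot y'+(s_j-\eta)y_d-(L+1)\Pi(y)$$
and with the minimum of $h_n-\phi$. Now $\{\psi_n>0\}\cap B_{2\rho}(x_0)\subset\Omega_n$, and Definition \ref{d:sol}(i) gives $\hat p^n$ with $G^n(\hat p^n,\nu_n,x_n)\le0$. We also have $\Mm(D^2\varphi_j^n)>0$, $\varphi_j^n\ge-C\eps_n$ in $\Omega_n$, and $t_j^n=1+\eps_n(s_j-\eta)+o(\eps_n)$.

Let $a\ge0$. As in Cases 1 and 2, on $\Sigma_n$ we have $v\ge a\varphi_j^n-\mu_n$ if $j\in J$, and $v\ge a\varphi_j^n-(C\eps_na+\mu_n)$ if $j\notin J$. After replacing $t_j^n$ by $t_j^n-C'\eps_n$ for $j\notin J$, Lemma \ref{l:contact}(b) gives
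$$e\cdot t_j^np_j^n\le(e\cdot\hat p_j^n)_++C\mu_n.$$
For $a<0$ this inequality is trivial. By Lemma \ref{l:order}, which needs no bound on $\hat p^n$ here, we get $G^n(t^np^n,\nu_n,x_n)\le o(\eps_n)$. Hence $c_0+\cL(\xi,s)\le0$.

\medskip\noindent\emph{Step 5. Normalization.} The function $\ol h$ is bounded and upper semicontinuous, so some paraboloid touches it from above. By Lemma \ref{l:slope}, $\ol w$ has an upper jet, and so $c_0>-\infty$. In the same way, $c_0<\infty$. It follows that $G(p^\infty,Oe_d,z)=0$, and (G3) gives $\sum_{j\in J}c_j>0$. We divide $c_0$ and $\cL$ by this sum. For $K$ we can take any upper bound of $|\nabla_\nu G|/\sum_jG_j$ on the compact set $\{G=0,\ |p|\le R\}$.
\end{proof}

\subsection{Estimates for the linearized problem}

\begin{lemma}\label{l:regularity}
For every relaxed solution we have $\ol h=\ul h=:h$ and $\|h\|_{C^{1,\gamma_0}(B'_{1/2})}\le C$, where $\gamma_0\in(0,1)$ and $C$ depend only on $d,\lambda,\Lambda,N,K$. If the operators are linear, then $\|h\|_{C^{2,\gamma_0}(B'_{1/2})}\le C$.
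\end{lemma}
\begin{proof}
\noindent\emph{Step 1. Differences.} Let $z\in\R^{d-1}$ and $W_j=\ol w_j(\cdot+z)-\ul w_j$. We claim that $\cL(\xi,s)\ge0$ for every upper jet $(\xi,s)$ of $W$ at a point $x_0$ with $x_0,x_0+z\in B_1'$.

Take $P_j,\phi,\rho$ as in \eqref{e:P}--\eqref{e:strict}. Let $(x_k,y_k)$ maximize
$$\ol h(x+z)-\ul h(y)-\phi(x)-k|x-y|^2$$
among $x,y\in\ol B_{2\rho}(x_0)\cap\{x_d=0\}$. The maximum is non-negative, so $x_k-y_k\to0$. Semicontinuity and \eqref{e:strict} then give $x_k,y_k\to x_0$. Consider
$$V_j(x)=\ol w_j(x+z)-\ul w_j(x+y_k-x_k)-P_j(x)\quad\text{on }\ol B_\rho(x_0)\cap\{x_d\ge0\}.$$
Let $k$ be large. On the flat part of the boundary we have $V_j\le V_j(x_k)$, and $V_j(x_k)\ge0$. On the spherical part we have $V_j<0$, by \eqref{e:strict} and semicontinuity. In the interior, $\Mp(D^2V_j)\ge0$ by (E1). Hence $V_j\le V_j(x_k)$ in the whole half-ball.

The function $\ol h$ is touched from above at $x_k+z$, and $\ul h$ is touched from below at $y_k$, by paraboloids whose gradients $\xi^+$ and $\xi^-$ satisfy $\xi^+-\xi^-=\nabla\phi(x_k)$. By Lemma \ref{l:slope}, $\ol w_j$ has a normal derivative $\ol s_j\in[-\infty,\infty)$ at $x_k+z$, and $\ul w_j$ has a normal derivative $\ul s_j\in(-\infty,\infty]$ at $y_k$. Since $V_j(x_k+te_d)\le V_j(x_k)$, we have $\ol s_j-\ul s_j\le s_j+\eta$.

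Choose real numbers $s_j^+>\ol s_j$ and $s_j^-<\ul s_j$ with $s_j^+-s_j^-\le s_j+2\eta$. Then $(\xi^+,s^+)$ is an upper jet of $\ol w$, and $(\xi^-,s^-)$ is a lower jet of $\ul w$. Subtracting the two inequalities of Definition \ref{d:relaxed}(iii), we get $\cL(\nabla\phi(x_k),s)+2\eta\ge0$. The claim follows as $k\to\infty$ and $\eta\to0$.

\medskip\noindent\emph{Step 2. Continuity.} Take $z=0$. Then $W_j=0$ in $B_1^+$, and the trace is $H=\ol h-\ul h\ge0$. Suppose that $H(x_0)>0$. For large $L$, the function $H-L|x-x_0|^2$ has a positive maximum at some $x_1\in B_1'$. Since $H(x_1)>0$, the pair $(2L(x_1-x_0),s)$ is an upper jet of $W$ at $x_1$ for \emph{every} $s\in\R^J$. This contradicts Step 1.

Thus $\ol h=\ul h$, and the $w_j$ are continuous on $\widehat B_1$. Step 1, applied to $z$ and to $-z$, now shows that $W=w(\cdot+z)-w$ has the following property:
\begin{enumerate}
\item[$(*)$] the $W_j$ are continuous, belong to $\cS(0)$ and have a common trace; $\cL\ge0$ on their upper jets, and $\cL\le0$ on their lower jets.
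\end{enumerate}

\medskip\noindent\emph{Step 3. H\"older estimate.} Property $(*)$ is preserved by dilations, by horizontal translations, and by the maps $W\mapsto aW+a'$ with $a,a'\in\R$. Let $W$ satisfy $(*)$, with $0\le W_j\le1$ in $\widehat B_1$. Choose $i\in J$ with $c_i\ge1/N$. Replacing $W$ by $1-W$ if necessary, assume that $W_i(e_d/2)\ge\frac12$. Set
$$T_j=\eta_0\big(\tfrac14-\Pi+s_jx_d\big),\qquad s_i=N(A+2K+1),\qquad s_j=-A\ \text{ for }j\ne i.$$
On the hemisphere $\partial B_{3/4}\cap\{x_d\ge0\}$ we have $T_j=\eta_0(-\frac5{16}+Ax_d^2+s_jx_d)$. This is negative if $j\ne i$, and also if $j=i$ and $x_d$ is below a fixed small constant. On the rest of the hemisphere, the Harnack inequality gives $W_i\ge T_i$, if $\eta_0>0$ is fixed small enough.

Suppose that the minimum of $W_j-T_j$, over $j\in J$ and over the closure of $B_{3/4}^+$, is negative. By the maximum principle, it is attained at some $x_1\in B'_{3/4}$. As the traces agree, it is attained there by all $j$ at once. So $\eta_0(-2x_1,s)$ is a lower jet of $W$. But
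$$\cL(-2x_1,s)\ge-2K+(A+2K+1)-A=1,$$
which contradicts $(*)$. Hence $W_j\ge T_j\ge\eta_0/8$ in a fixed small half-ball, for all $j$.

It follows that $\max_j\sup W_j-\min_j\inf W_j$ decays geometrically on half-balls centered on $\{x_d=0\}$. Together with the interior H\"older estimate, this gives $\gamma_0\in(0,1)$ such that every family satisfying $(*)$ in $\widehat B_{r'}$ obeys
\begin{equation}\label{e:holder}
\max_j\,[W_j]_{C^{0,\gamma_0}(\widehat B_r)}\le C_{r,r'}\max_j\|W_j\|_{L^\infty(\widehat B_{r'})}\quad\text{for }r<r'.
\end{equation}
We may take $\gamma_0$ irrational.

\medskip\noindent\emph{Step 4. Conclusion.} Suppose that, for some $\beta\in[0,1]$, we have $|w_j(x+z)-w_j(x)|\le C|z|^\beta$ locally in $\widehat B_1$, for all $j$ and all horizontal $z$. This is true for $\beta=0$. By \eqref{e:holder},
$$|w_j(x+2z)-2w_j(x+z)+w_j(x)|\le C|z|^{\beta+\gamma_0}\quad\text{locally in }\widehat B_1.$$
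If $\beta+\gamma_0\ne1$, this bound on second differences allows us to replace $\beta$ by $\min\{\beta+\gamma_0,1\}$ (see the proof of \cite[Lemma 5.6]{CC}). After finitely many steps we reach $\beta=1$. Then \eqref{e:holder}, applied to $(w(\cdot+z)-w)/|z|$, bounds $h$ in $C^{1,\gamma_0}(B_r')$ for every $r<1$.

If the operators are linear, these bounded difference quotients solve the same equations as the $w_j$. By $(*)$, up to a constant factor and a dilation, they form a relaxed solution with $c_0=0$. The estimate just proved, applied to them, bounds $h$ in $C^{2,\gamma_0}(B'_{1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:limit}]
Apply Lemmas \ref{l:linearized} and \ref{l:regularity}. Since $0\in\partial\Omega_n$, we have $h(0)=0$. Set $\xi_0=\nabla h(0)$. Every limit $w$ in Corollary \ref{c:compact} is continuous on $\widehat B_1$, with trace $\kappa h$. The estimates follow from (E3), with $\bar\gamma=\gamma_1$. In the linear case $h$ is $C^{2,\gamma_0}$, and $w$ solves an equation with constant coefficients. The boundary Schauder estimates then give the claim with $\bar\gamma=1$.
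\end{proof}

\begin{remark}
When the operators differ, the condition $c_j\ge0$ cannot be dropped from Lemma \ref{l:regularity}. The functions $w_1=e^{-kx_d}\cos kx_1$ and $w_2=e^{-2kx_d}\cos kx_1$ solve two fixed elliptic equations, have the same trace, and satisfy $2\partial_dw_1-\partial_dw_2=0$ on $\{x_d=0\}$ for every $k>0$. This is the reason for requiring monotonicity in each block in (G3).
\end{remark}

\section{Proof of the main theorem}\label{s:end}

We first show that the flatness of the set implies the flatness of the solution at a smaller scale.

\begin{lemma}\label{l:start}
There is $R_0=R_0(d,m,\lambda,\Lambda,q,M)$ with the following property. For every $\eta\in(0,\frac18)$ there are $r_0\in(0,\eta)$ and $\eps_0\in(0,r_0/4)$ such that, if $(\Omega,U)$ is as in Theorem \ref{t:main} and $x_0\in\partial\Omega\cap B_{3/4}$, then the rescaling at $(x_0,r_0)$ is $(\eta,\eta)$-flat with respect to $(p,e_d)$, for some $|p|\le R_0$.
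\end{lemma}
\begin{proof}
By Lemma \ref{l:growth}(a), $|U|\le C(x_d+\eps_0)_+$ in $B_{7/8}$. Let $V$ be the rescaling of $U$ at $(x_0,r)$, where $r=\sqrt{\eps_0}$. Then $|V|\le C(x_d+2r)_+$ in $B_1$, and the components of $V$ belong to $\cS(f_{x_0,r})$ in $B_1\cap\{x_d>2r\}$.

By \eqref{e:fr} and the interior H\"older estimate, any sequence of such functions with $\eps_0\to0$ has a subsequence converging uniformly in $B_{1/2}$. The limit $V_\infty$ satisfies $|V_\infty|\le C(x_d)_+$, and its components belong to $\cS(0)$ in $B_{1/2}^+$. By (E3), there is $p$ with $|p|\le R_0$ and $|V_\infty-p\,(x_d)_+|\le C|x|^{1+\gamma_1}$, for some $\gamma_1=\gamma_1(d,\lambda,\Lambda)>0$.

Fix $\rho<\frac12$ with $C\rho^{\gamma_1}\le\eta/3$. By compactness, if $\eps_0$ is small, every such $V$ satisfies $|V-p\,(x_d)_+|\le\frac23\eta\rho$ in $B_\rho$, for some $|p|\le R_0$. Set $r_0=\rho r$. The rescaling of $\Omega$ at $(x_0,r_0)$ is $(2r/\rho)$-flat, and on it $|p|\,(x_d)_-\le2R_0r/\rho$. The claim follows for $\eps_0$ small enough.
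\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\noindent\emph{Step 1. Iteration.} Let $R=R_0+1$, and let $\bar\gamma$ be given by Proposition \ref{p:limit}. Apply Theorem \ref{t:iof} with $\beta=\gamma/\sigma$. By \eqref{e:gamma},
$$\gamma\le\beta<\bar\gamma,\qquad\gamma\le\alpha,\qquad\beta\le1-d/q.$$
Let $\eps_*\in(0,\delta]$ be small, and set $\mu_*=(\delta\eps_*)^{1/\sigma}\le\eps_*$. Choose $\eta\le\mu_*$ with $\eta^\alpha\le\delta\eps_*$ and $M\eta^{1-d/q}\le\delta\mu_*$. Take $r_0$ and $\eps_0$ from Lemma \ref{l:start}. By \eqref{e:fr}, for every $k\ge0$ the numbers
$$r=\theta^kr_0,\qquad\eps=\theta^{k\gamma}\eps_*,\qquad\mu=\theta^{k\beta}\mu_*$$
satisfy \eqref{e:small}.

Fix $x_0\in\partial\Omega\cap B_{3/4}$. By induction, the rescaling at $(x_0,\theta^kr_0)$ is $(\theta^{k\gamma}\eps_*,\theta^{k\beta}\mu_*)$-flat with respect to some $(p^k,\nu^k)$, where $|p^0|\le R_0$, $\nu^0=e_d$ and
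$$|p^{k+1}-p^k|+|\nu^{k+1}-\nu^k|\le C\theta^{k\gamma}\eps_*.$$
Indeed, the bound $|p^k|\le R$ is preserved if $C\eps_*\le1-\theta^\gamma$. Thus $(p^k,\nu^k)$ converges to a limit $(p(x_0),\nu(x_0))$, with error at most $C\theta^{k\gamma}\eps_*$. Using the flatness at step $k$ for $\theta^{k+1}r_0\le|x-x_0|<\theta^kr_0$, and the bound on $U$ for $|x-x_0|\ge r_0$, we obtain \eqref{e:expansion}. We also obtain $|\nu(x_0)-e_d|\le C\eps_*$ and
\begin{equation}\label{e:final}
|(x-x_0)\cdot\nu(x_0)|\le C\eps_*\,r_0^{-\gamma}|x-x_0|^{1+\gamma}\quad\text{for }x\in\partial\Omega\cap B_{r_0}(x_0).
\end{equation}
In these two estimates $C$ does not depend on $\eps_*$.

\medskip\noindent\emph{Step 2. The graph.} If $\eps_*$ is small, then $|(x-x_0)\cdot e_d|\le\frac12|x-x_0|$ for all $x,x_0\in\partial\Omega\cap B_{3/4}$. This follows from \eqref{e:final} when $|x-x_0|<r_0$, and from $\eps_0<r_0/4$ otherwise. By flatness, each vertical line over $B'_{2/3}$ then meets $\partial\Omega\cap B_1$ exactly once, and $\Omega$ lies above the intersection. This defines a Lipschitz function $\Psi$. By \eqref{e:final}, $\Psi$ has at every point a first order expansion with remainder at most $C|x'-x_0'|^{1+\gamma}$. Therefore $\|\Psi\|_{C^{1,\gamma}(B'_{1/2})}\le C$, and $\nu(x_0)$ is the inner normal.

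\medskip\noindent\emph{Step 3. The boundary condition.} Let $x_0$ and $x_1$ be nearby boundary points. Evaluating their expansions \eqref{e:expansion} at $x_0+|x_1-x_0|e_d$, we get $|p(x_0)-p(x_1)|\le C|x_0-x_1|^\gamma$. So $x\mapsto G(p(x),\nu(x),x)$ is continuous on $\partial\Omega\cap B_{1/2}$. By Definition \ref{d:sol} and \eqref{e:expansion}, this function is non-positive at the points with an interior tangent ball, and non-negative at those with an exterior one. Both sets are dense in the graph, so the function vanishes identically.
\end{proof}

\end{document}
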